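\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tm}{T_{\min}}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title{\textbf{Null controllability of age structured equations with diffusion by controls acting on fertile ages}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lotka--McKendrick equation with spatial diffusion. A distributed or boundary control acts on a part of the habitat and on an age interval $(a_1,a_2)\subset(0,A)$. Null controllability is known when the control starts before the first fertile age. We study what happens without this condition. If the net maternity function is analytic on the controlled ages and is not mean-periodic, then null controllability fails in every time as soon as $a_1>0$ and some fertile ages lie above $a_2$. In that case no boundary control drives a non-zero fertile population to extinction. If instead the fertility rate has bounded variation and jumps at one controlled age, then the system is null controllable with minimal time $\max(a_1,A-a_2)$. As an application we find the minimal control time for every age interval, for a generic smooth fertility rate on a given reproductive period. In particular, the known condition cannot be removed.

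\vspace{0.2in}\noindent\textbf{Key words}. Age-structured population dynamics, heat equation, null controllability, minimal time, boundary control, quasi-analyticity.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification}. 93B05, 92D25, 35Q92, 35K05, 45D05.
\end{abstract}

\section{Introduction}

The null controllability of age-structured populations with diffusion has been studied for twenty-five years, beginning with the work of Ainseba and Ani\c{t}a \cite{AA01,AA04} and of Traor\'e \cite{Traore}. One asks whether a population can be driven to zero in finite time by adding and removing individuals in a part of the habitat and in a range of ages. For linear models this is the same as driving it to any given free trajectory.

This work concerns the system
\begin{equation}\label{sys}
\begin{cases}
\left(\partial_t+\partial_a-\Delta_x+\mu(a)\right)u=\one_J(a)\one_\omega(x)v_1, & t>0,\;0<a<A,\;x\in\Omega,\\
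\partial_\nu u=\one_J(a)\one_\Gamma(x)v_2, & t>0,\;0<a<A,\;x\in\partial\Omega,\\
u(t,0,x)=\int_0^A\beta(a)u(t,a,x)\d a, & t>0,\;x\in\Omega,\\
u(0,a,x)=u_0(a,x), & 0<a<A,\;x\in\Omega.
\end{cases}
\end{equation}
The habitat $\Omega\subset\R^d$ is a smooth, bounded and connected open set. The number $A<\infty$ is the maximal age, and $\mu$ and $\beta$ are the mortality and fertility rates. The control $v=(v_1,v_2)$ acts on the ages in $J=(a_1,a_2)\subset(0,A)$, through an open set $\omega\subset\Omega$ and a relatively open set $\Gamma\subset\partial\Omega$. One of these two sets may be empty, but not both. We write $[a_b,a_c]$ for the convex hull of the support of $\beta$. We write $\Tm\in[0,\infty]$ for the infimum of the times in which \eqref{sys} is null controllable.

Hegoburu and Tucsnak \cite{HT} obtained null controllability in any time when all ages are controlled. The closest results to ours are those of Maity, Tucsnak and Zuazua. For distributed controls they proved in \cite{MTZ1} that
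\begin{equation}\label{known}
a_1<a_b\quad\Longrightarrow\quad \Tm\leq a_1+A-a_2,
\end{equation}
and they extended their method to abstract systems with age structure in \cite{MTZ2}. The condition $a_1<a_b$ allows one to eliminate each cohort before it reproduces. It appears in the result of Maity \cite{Maity} without diffusion, and in the size-structured model of Simpor\'e and Biccari \cite{SB}, who point out that they are unable to dispense with it (see \cite[Remark 1.2]{SB}). For a non-diffusive model controlled from an arbitrary band of ages, Olive \cite{Olive} recently described the null controllable states and found the minimal time under the Fattorini--Hautus test. With diffusion, to our knowledge, it has remained open whether \eqref{sys} is null controllable when the control only reaches individuals that are already fertile.

The difficulty is that a fertile cohort gives birth while it is being eliminated. These births depend on the control, they are not smoothed by the heat flow, and they cannot be reached before the age $a_1$. We show that the answer depends on the local regularity, inside $J$, of the net maternity function
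\[
k(a)=\beta(a)\pi(a),\qquad \pi(a)=\exp\Big(-\int_0^a\mu(s)\d s\Big).
\]
One jump of $k$ in $J$ is enough to cancel all the births (Theorem \ref{TH-pos}). If $k$ is analytic there, then exact cancellation is in general impossible (Theorem \ref{TH-neg}). Together the two theorems determine the minimal time for every $J$. Suppose that $0<a_b<a_c<A$ and that $\omega$ is not dense in $\Omega$. For a generic smooth positive fertility rate on $[a_b,a_c]$, and also for constant fertility with Gompertz mortality, we obtain
\begin{equation}\label{table}
\Tm=\begin{cases}
\max(A-a_2,\;a_1+a_c-a_2) & \text{if } a_2\leq a_b,\\
\max(a_1,\;A-a_2) & \text{if } a_b\in J\text{ or }a_c\in J,\\
a_1+A-a_c & \text{if } a_b\leq a_1<a_2=a_c,\\
\infty & \text{if } a_b\leq a_1<a_2<a_c\text{ or }a_1\geq a_c.
\end{cases}
\end{equation}
Thus the condition in \eqref{known} cannot be dropped. When it holds, the time in \eqref{known} is in general not the minimal one.

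Both proofs use the fact that ageing and diffusion commute. For the positive result we add short-lived cohorts. They are superpositions of products of an age profile with a controlled solution of the heat equation, and their births can be prescribed. For the negative result we show that, outside $\overline\omega$, the births due to the controlled cohorts obey analytic bounds with respect to the heat operator $\partial_t-\Delta$. A quasi-analyticity lemma then propagates extinction backward in time. We use neither duality nor new Carleman estimates in these two proofs.

Section 2 contains the background, the assumptions and the statements. The two main theorems are proved in Sections 3 and 4. In Section 5 we treat classical vital rates, prove \eqref{table}, and show that the hypotheses of the negative result are needed.

\section{Definitions, assumptions and main results}

We set $X=L^2(\Omega)$, with norm $\|\cdot\|$, and $U=L^2(\omega)\times L^2(\Gamma)$. The symbol $*$ denotes convolution on $\R$, and $c^+=\max(c,0)$. The following condition is in force throughout.

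\begin{assumption}[Vital rates]\label{ASS-rates}
The functions $\mu\in L^1_{\rm loc}([0,A))$ and $\beta\in L^\infty(0,A)$ are non-negative, $\beta\not\equiv0$, and $a_c<A$. The function $k=\beta\pi$ is extended by zero to $\R$.
\end{assumption}

\subsection{Preliminaries and definitions}

\subsubsection{The controlled heat equation}

Let $L$ be the operator $-\Delta$ on $X$ with Neumann conditions. Define the injective operator $B:U\to H^1(\Omega)'$ by $\langle Bv,\varphi\rangle=\int_\omega v_1\varphi+\int_\Gamma v_2\varphi$.

\begin{definition}
A \textbf{trajectory} on a compact interval $I$ is a weak solution $Y\in C(I;X)\cap L^2(I;H^1(\Omega))$ of $Y'+LY=BV$ for some control $V\in L^2(I;U)$. It is \textbf{free} on a subinterval if $V=0$ there. The trajectories on $I$ form a Hilbert space $\mathcal T(I)$, with squared norm $\|Y(\min I)\|^2+\|V\|_{L^2(I;U)}^2$.
\end{definition}

The space $\mathcal T(I)$ embeds continuously in $C(I;X)$. Trajectories with matching end values can be concatenated. We shall use three classical results.

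First, the heat equation is null controllable in any time (see \cite{FI}; the boundary case follows from the distributed one by enlarging $\Omega$ across $\Gamma$). So for each $\ell>0$ there is a bounded linear map $y\mapsto N_\ell(\cdot)y$ from $X$ to $\mathcal T([0,\ell])$ which, after extension by zero, satisfies
\begin{equation}\label{null}
N_\ell(0)y=y,\qquad N_\ell(t)y=0,\quad\forall t\geq\ell.
\end{equation}

Second, let $O\subset\Omega$ be open and non-empty, and let $E_\lambda$ be the spectral projection of $L$ for $[0,\lambda]$. The spectral inequality states that $\|E_\lambda y\|\leq Ce^{C\sqrt\lambda}\|E_\lambda y\|_{L^2(O)}$ for all $\lambda\geq 0$ and $y\in X$ (see \cite{BM} for Neumann conditions). For fixed $s>0$ and $z=e^{-sL}y$ it gives
\[
\|z\|\leq Ce^{C\sqrt\lambda}\big(\|z\|_{L^2(O)}+e^{-s\lambda}\|y\|\big)+e^{-s\lambda}\|y\|
\leq C_s\big(e^{s\lambda/2}\|z\|_{L^2(O)}+e^{-s\lambda/2}\|y\|\big).
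\]
Optimizing in $\lambda\geq0$, as in \cite{AEWZ}, one obtains
\begin{equation}\label{interp}
\|e^{-sL}y\|\leq 2C_s\|e^{-sL}y\|_{L^2(O)}^{1/2}\|y\|^{1/2},\quad\forall y\in X.
\end{equation}
In particular, $e^{-sL}y$ vanishes on $O$ only if $y=0$, because $e^{-sL}$ is injective.

Third, we use Titchmarsh's convolution theorem \cite[Theorem 4.3.3]{Hormander}. If $f,g\in L^1(\R)$ are non-zero and compactly supported, then
\[
\max\supp(f*g)=\max\supp f+\max\supp g,
\]
and the same holds for the minima. Consequently, if $f,g\in L^1(0,\varepsilon)$, $0\in\supp f$ and $f*g=0$ on $(0,\varepsilon)$, then $g=0$.

\subsubsection{Solutions along the characteristics}

We label each cohort by its date of birth $c=t-a$, and we write $u(t,a)=\pi(a)P(t-a,t)$. Given $u_0\in L^2(0,A;X)$, we set $y_0(c)=u_0(-c)/\pi(-c)$ for $-A<c<0$, and $y_0=0$ elsewhere.

\begin{definition}[Mild solution]\label{DEF-sol}
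Let $T>0$ and $v\in L^2((0,T)\times J;U)$. We say that $u$, or $P$, solves \eqref{sys} if the following holds for almost every $c\in(-A,T)$.
\begin{itemize}
\item[{\rm(i)}] The map $P(c,\cdot)$ is a trajectory on each compact subinterval of $\{t\in[c^+,T]:t-c<A\}$, with control $\one_J(t-c)v(t,t-c)/\pi(t-c)$.
\item[{\rm(ii)}] One has $P(c,0)=y_0(c)$ if $c<0$ and $P(c,c)=b(c)$ if $c>0$, where $b\in L^2(0,T;X)$ is given by
\begin{equation}\label{birth}
b(t)=\mathcal B[P](t):=\int k(t-c)P(c,t)\d c.
\end{equation}
\end{itemize}
The system is \textbf{null controllable in time} $T$ if for each $u_0\in L^2(0,A;X)$ there is a control $v$ such that $u(T)=0$.
\end{definition}

This is the usual integration along the characteristics. We refer to \cite{DMT} for its relation to an abstract Cauchy problem when data are prescribed both at $a=0$ and on $\partial\Omega$.

Since $\pi\geq\pi(a_c)>0$ on $[0,a_c]$, formula \eqref{birth} is a Volterra equation for $b$ with the bounded kernel $k(a)e^{-aL}$ and a forcing term in $L^2(0,T;X)$. Hence the solution exists and is unique, and
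\begin{equation}\label{bound}
c\mapsto\sup\{\|P(c,t)\|:\;c^+\leq t\leq \min(T,c+a_c)\}\quad\text{belongs to }L^2(-a_c,T).
\end{equation}
Conversely, since $\pi\leq1$, a family of trajectories $P(c,\cdot)$ defines a solution if it satisfies (ii), if it is free for $t-c\notin J$, and if its controls are square integrable in $(c,t)$. Null controllability in some time implies it in all larger times. As usual in this problem, no sign is imposed on $u$ or $v$.

\subsection{Assumptions and main results}

\begin{definition}
Let $m\geq1$ be an integer. The function $k$ has a \textbf{break of order} $m$ at $a_*$ if, near $a_*$, the distribution $k^{(m)}$ is a measure with an atom at $a_*$.
\end{definition}

For instance, if $\beta$ has bounded variation, then so does $k$, and each jump of $\beta$ is a break of order one. Our first theorem gives the positive results.

\begin{theorem}\label{TH-pos}
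Under Assumption \ref{ASS-rates} one has $\Tm\geq\max(a_1,A-a_2)$. Moreover, the following hold.
\begin{itemize}
\item[{\rm(a)}] If $a_1=0$, then $\Tm=A-a_2$.
\item[{\rm(b)}] If $a_2\leq a_b$, then $\Tm=\max(A-a_2,\,a_1+a_c-a_2)$.
\item[{\rm(c)}] Let $k$ have a break of order $m$ at some point of $J$.
\begin{itemize}
\item[{\rm(i)}] If $k^{(m)}$ is a finite measure on $\R$, then $\Tm=\max(a_1,A-a_2)$.
\item[{\rm(ii)}] If $k$ merely has bounded variation, then $\Tm\leq mA$.
\end{itemize}
\item[{\rm(d)}] If $a_2=a_c$ and some derivative $k^{(m)}$ is a finite measure on $\R$ with an atom at $a_c$, then $\Tm\leq a_1+A-a_c$.
\end{itemize}
\end{theorem}

\begin{remark}
The main assertion is {\rm(c)}. Assertions {\rm(a)}, {\rm(c)} and {\rm(d)} allow $a_b=0$. The upper bound in {\rm(b)} is the argument of \cite{MTZ1,MTZ2}, written for the controls rather than for the adjoint system. It is included to complete \eqref{table}.
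\end{remark}

For the negative result we need the following notion.

\begin{definition}
Let $\kappa$ be real analytic near a compact interval $K$. We call $\kappa$ \textbf{cyclic on} $K$ if its derivatives $\kappa^{(j)}$, $j\geq0$, span a dense subspace of $L^2(K)$.
\end{definition}

Equivalently, $\kappa$ is not locally mean-periodic: no $g\in L^2(K)\setminus\{0\}$ satisfies $\int_Kg(a)\kappa(a+s)\d a=0$ for all small $s$. A simple sufficient condition is given in Lemma \ref{LE-cyclic}.

\begin{assumption}[Analytic maternity on the controlled ages]\label{ASS-an}
One has $0<a_1<a_2<a_c$, and the set $O=\Omega\setminus\overline\omega$ is not empty. Almost everywhere on $J$, the function $k$ agrees with a function $\kappa$ that is cyclic on a compact interval $K$ containing $[a_1,a_2]$ in its interior.
\end{assumption}

\begin{theorem}\label{TH-neg}
Let Assumptions \ref{ASS-rates} and \ref{ASS-an} hold. If a solution of \eqref{sys} satisfies $u(T)=0$ for some $T>0$ and some control, then
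\[
u_0=0\quad\text{almost everywhere on }\big((0,a_c)\setminus J\big)\times\Omega\ \text{ and on }\ J\times O.
\]
In particular $\Tm=\infty$.
\end{theorem}

No regularity of $k$ is required outside $J$. Since individuals older than $a_c$ die without offspring, the theorem has the following consequence for boundary controls.

\begin{corollary}
Under the same assumptions, let $\omega=\emptyset$. Then $u_0$ can be steered to zero in some finite time if and only if $u_0=0$ on $(0,a_c)\times\Omega$.
\end{corollary}

\section{Proof of Theorem \ref{TH-pos}}

We begin with two lemmas, in which $k$ has a break of order $m$ at $a_*\in J$. The first one inverts the convolution with $k$ for a short time.

\begin{lemma}\label{LE-inv}
There exist $\eta>0$ with $[a_*-2\eta,a_*+2\eta]\subset J$ and a finite measure $h$ supported in $[-a_*-\eta,-a_*+\eta]$ such that
\[
k^{(m)}*h=\delta_0\quad\text{on }(-\eta,\eta).
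\]
\end{lemma}

\begin{proof}
Let $\gamma\neq0$ be the mass of $k^{(m)}$ at $a_*$. For small $\eta$, the restriction of $k^{(m)}$ to $[a_*-2\eta,a_*+2\eta]$ has the form $\delta_{a_*}*(\gamma\delta_0+\zeta)$, where the measure $\zeta$ has total variation less than $|\gamma|$. The map
\[
h_0\mapsto\gamma^{-1}\big(\delta_0-\one_{[-\eta,\eta]}(\zeta*h_0)\big)
\]
is then a contraction on the finite measures on $[-\eta,\eta]$. Its fixed point satisfies $(\gamma\delta_0+\zeta)*h_0=\delta_0$ on $(-\eta,\eta)$. Set $h=\delta_{-a_*}*h_0$. The rest of $k^{(m)}$ is supported in $\{|a-a_*|\geq2\eta\}$, so its convolution with $h$ vanishes on $(-\eta,\eta)$.
\end{proof}

The second lemma produces prescribed births from cohorts that are created and removed inside $J$. If $W$ takes values in $\mathcal T([0,T])$, we write $W(s,t)$ for the value at time $t$ of the trajectory $W(s)$.

\begin{lemma}\label{LE-births}
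Let $W\in H^m(\R;\mathcal T([0,T]))$ have compact support in $(0,T)$. Then there is $Q\in L^2(\R;\mathcal T([0,T]))$ such that $Q(c,0)=Q(c,T)=0$, $Q(c,t)=0$ whenever $t-c\notin J$, and
\[
\mathcal B[Q](t)=W(t,t),\quad\forall t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $\eta$ and $h$ be as in Lemma \ref{LE-inv}. By a finite partition of unity in $s$ we may assume that
\[
\supp W\subset[\alpha+\ell,\alpha+2\ell],\qquad I:=[\alpha,\alpha+3\ell]\subset[0,T],\qquad 3\ell<\eta.
\]
Using \eqref{null}, define a bounded operator $\Pi$ on $\mathcal T([0,T])$ by
\[
(\Pi Y)(t)=\begin{cases}
0, & t\leq\alpha,\\
Y(t)-N_\ell(t-\alpha)Y(\alpha), & \alpha\leq t\leq\alpha+2\ell,\\
N_\ell(t-\alpha-2\ell)Y(\alpha+2\ell), & t\geq\alpha+2\ell.
\end{cases}
\]
This use of null controls as cut-offs is the standard one from the study of reachable sets \cite{Seidman}. The trajectory $\Pi Y$ vanishes outside the interior of $I$ and equals $Y$ on $[\alpha+\ell,\alpha+2\ell]$. Hence $\widetilde W(s):=\Pi W(s)$ satisfies $\widetilde W(t,t)=W(t,t)$ for all $t$. Set
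\[
Q=h*\partial_s^m\widetilde W\in L^2(\R;\mathcal T([0,T])),
\]
where the convolution acts on the first variable.

If $Q(c,t)\neq0$, then $t$ is interior to $I$ and $c\in I+\supp h$. Thus $|t-c-a_*|<2\eta$, and $t-c\in J$. This gives the vanishing properties of $Q$, as well as the required identity for $t\notin I$.

Now fix $t\in I$. Since $I-\supp W\subset(-\eta,\eta)$, Lemma \ref{LE-inv} yields
\[
k*Q(\cdot,t)=(k^{(m)}*h)*\widetilde W(\cdot,t)=\widetilde W(\cdot,t)\quad\text{near }I.
\]
The two outer terms are continuous functions. Evaluating them at $t$ gives $\mathcal B[Q](t)=W(t,t)$.
\end{proof}

We also need a truncated renewal equation without diffusion. Let $\chi\in C^\infty(\R)$ vanish near $(-\infty,0]$ and equal $1$ for large $t$. The Volterra equation
\begin{equation}\label{trunc}
y=y_0\ \text{ on }(-\infty,0),\qquad y=(1-\chi)(k*y)\ \text{ on }(0,\infty)
\end{equation}
has a unique $X$-valued solution. It belongs to $L^2(-a_c,\infty;X)$ and vanishes where $\chi=1$. The values of $k*y$ on $(0,\infty)$ involve only those of $y$ on $(-a_c,\infty)$.

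\medskip

\begin{proof}[Proof of Theorem \ref{TH-pos}]
For the general lower bound take $u_0=\pi$, so that $y_0=1$ on $(-A,0)$. If $T<a_1$, the cohorts of initial age in $(0,a_1-T)$ are free on $[0,T]$ and alive at time $T$. If $T<A-a_2$, the same holds for the initial ages in $(a_2,A-T)$. On these cohorts $P\equiv1$, so $u(T)\neq0$.

\smallskip\noindent{\bf Proof of (a).} Let $0<\ell<a_2$ and $N=N_\ell$. Split $y_0=y_1+y_2$, where $y_1=y_0\one_{(\ell-a_2,0)}$. The locally bounded function $r=\sum_{j\geq1}k^{*j}$ satisfies $r=k+k*r$. Set
\[
f_1=\one_{(0,\infty)}(k*y_1),\qquad z=y_1+f_1+r*f_1,\qquad f_2(t)=\one_{(0,\infty)}(t)\,e^{-tL}(k*y_2)(t).
\]
Then $z=k*z$ on $(0,\infty)$, and $f_2$ is supported in $[0,A-a_2+\ell]$. For $t\geq c^+$ define
\[
P(c,t)=N(t)z(c)+e^{-tL}y_2(c)+N(t-c)f_2(c)+\int_0^{c^+}r(c-\sigma)N(t-\sigma)f_2(\sigma)\d\sigma.
\]
In this formula each controlled cohort is removed together with all its descendants. We have $P(c,0)=y_0(c)$ for $c<0$, and Fubini's theorem gives
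\[
\mathcal B[P](t)=N(t)z(t)+f_2(t)+\int_0^t(k+k*r)(t-\sigma)N(t-\sigma)f_2(\sigma)\d\sigma=P(t,t).
\]
The first term of $P$ is controlled only for $t<\ell$ and $c>\ell-a_2$. The second is free. The last two are controlled only for $t-c<\ell$. So $P$ solves \eqref{sys}. At time $T=A-a_2+2\ell$ all the terms containing $N$ vanish, and the cohorts carrying $y_2$ have passed the age $A$. Hence $u(T)=0$, and (a) follows by letting $\ell\to0$.

\smallskip\noindent{\bf Proof of (b).} Let $0<\ell<a_2-a_1$. Steer each cohort $c>\ell-a_2$ to zero by means of $N_\ell$, starting at time $(c+a_1)^+$. Since $a_2\leq a_b$, these cohorts do not reproduce, and so $b(t)=0$ for $t>a_c-a_2+\ell$. Therefore $u(T)=0$ for $T=\max(A-a_2,a_1+a_c-a_2)+2\ell$.

Conversely, suppose that $u_0=\pi$ is steered to zero in time $T$, and extend the solution by zero. Once $t-c\geq a_2$, the spatial mean of $P(c,t)$ does not depend on $t$. Call it $z(c)$, and put $z=0$ on $(-\infty,-A)$. Then $z=1$ on $(-A,-a_2)$ and $z=0$ on $(T,\infty)$. The mean of $b(t)$ is $(k*z)(t)$, and Titchmarsh's theorem gives
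\[
\max\supp(k*z)\geq a_c-a_2>0.
\]
On the other hand, the cohorts born after $(T-a_1)^+$ are free until time $T$, so $b=0$ on $((T-a_1)^+,\infty)$. Hence $T\geq a_1+a_c-a_2$.

\smallskip\noindent{\bf Proof of (c)(i).} Let $0<2\ell<a_2-a_1$, and set
\[
T_1=\max(a_1,A-a_2)+2\ell,\qquad T=T_1+\ell.
\]
Let $y$ solve \eqref{trunc}, with $\chi=0$ on $(-\infty,\ell/2]$ and $\chi=1$ on $[\ell,\infty)$. Put $t_c=\max(c+a_1,\ell)$, and define trajectories on the whole of $[0,T]$ by
\[
P_0(c,t)=\begin{cases}
e^{-tL}y(c) & \text{if }c\leq2\ell-a_2\text{ or }t\leq t_c,\\
N_\ell(t-t_c)e^{-t_cL}y(c) & \text{otherwise}.
\end{cases}
\]
Their controls act only at ages in $J$. Since $y(c)=0$ for $c>\ell$, all the cohorts $c>2\ell-a_2$ vanish from time $a_1+2\ell$ on. The others have reached the age $A$ by time $A-a_2+2\ell$. Thus
\begin{equation}\label{dead}
P_0(c,t)=0\quad\text{if }t\geq T_1\text{ and }t-c<A.
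\end{equation}
Consider
\[
W_0(s)=\int_{-a_c}^{\ell}k(s-c)P_0(c,\cdot)\d c.
\]
The distributions $k,k',\dots,k^{(m)}$ are finite measures and $P_0\in L^2(-a_c,\ell;\mathcal T([0,T]))$. Hence $W_0\in H^m(\R;\mathcal T([0,T]))$. Moreover $W_0(t,t)=\mathcal B[P_0](t)$. This function equals $e^{-tL}(k*y)(t)$ for $t\leq\ell$, and by \eqref{dead} it vanishes for $t\geq T_1$.

Choose $\psi\in C^\infty(\R)$ equal to $1$ on $(-\infty,T_1]$ and to $0$ near $[T,\infty)$. Let $Q$ be given by Lemma \ref{LE-births} for $W(s)=-\chi(s)\psi(s)W_0(s)$, and set $P=P_0+Q$. Then
\[
\mathcal B[P](t)=(1-\chi(t))W_0(t,t)=(1-\chi(t))e^{-tL}(k*y)(t)=e^{-tL}y(t)=P(t,t).
\]
Also $P(c,0)=y_0(c)$ for $c<0$, and $P$ is free at the ages outside $J$. So $P$ solves \eqref{sys}. From \eqref{dead} and $Q(c,T)=0$ we get $u(T)=0$. It remains to let $\ell\to0$.

\smallskip\noindent{\bf Proof of (c)(ii).} Let $\ell>0$ and $T=mA+\ell$. Let $y$ solve \eqref{trunc}, now with $\chi=0$ for $t\leq(m-1)A+\ell/2$ and $\chi=1$ for $t\geq(m-1)A+\ell$.

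Since $k'$ is a finite measure, $k*y\in H^1(0,\infty;X)$. If $k*y$ is of class $H^j$ on $((j-1)A,\infty)$, then so is $y$, and therefore $k*y$ is of class $H^{j+1}$ on $(jA,\infty)$. By induction $F=\chi\,(k*y)$ belongs to $H^m(\R;X)$. Its support is a compact subset of $(0,T)$.

Apply Lemma \ref{LE-births} to $W(s,t)=-e^{-tL}F(s)$. As above, $P(c,t)=e^{-tL}y(c)+Q(c,t)$ solves \eqref{sys}. Since $y(c)=0$ for $c>T-A$, we obtain $u(T)=0$.

\smallskip\noindent{\bf Proof of (d).} By (c)(i), the system with $J$ replaced by $(a_1,A)$ is null controllable in each time $T'>a_1$. Switch the control off at the ages above $a_c$. This does not change the solution at the ages below $a_c$. So $u(T')=0$ on $(0,a_c)\times\Omega$, and without further control $u(T'+A-a_c)=0$.
\end{proof}

\section{Proof of Theorem \ref{TH-neg}}

The proof relies on the following quasi-analyticity property. The function $R$ is smooth in space on all of $\Omega$, but its regularity in time is known only on $O$. We regularize by convolution powers of a step function, a classical device in the theory of quasi-analytic classes (see \cite[Section 1.3]{Hormander}).

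\begin{lemma}\label{LE-qa}
Let $O\subset\Omega$ be open and non-empty, and let $\tau\in\R$ and $\delta,\eta,M>0$. Let $R=e^{-\delta L}R_0$ with $R_0\in L^\infty(\tau-\eta,\tau+\eta;X)$. Suppose that $R(t)=0$ for $t>\tau$, and that the distributional derivatives of $R$ on $(\tau-\eta,\tau+\eta)\times O$ satisfy
\begin{equation}\label{anal}
\big\|(\partial_t-\Delta)^nR\big\|_{L^\infty(\tau-\eta,\tau+\eta;L^2(O))}\leq M^{n+1}n!,\quad\forall n\geq0.
\end{equation}
Then $R=0$ almost everywhere on $(\tau-\varepsilon,\tau)$ for some $\varepsilon\in(0,\eta)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ with $2\varepsilon<\eta$, $\varepsilon\leq\delta$ and $8e^2M\varepsilon<1$. Let $\rho_n$ be the $n$-th convolution power of $\frac n{2\varepsilon}\one_{(-\varepsilon/n,\varepsilon/n)}$. It is an even probability density on $[-\varepsilon,\varepsilon]$ with variance $\varepsilon^2/(3n)$. For $0\leq j\leq n$, the derivative $\rho_n^{(j)}$ is a measure of total variation at most $(n/\varepsilon)^j$.

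The function $R_n=\rho_n*R$ is defined near $[\tau-\varepsilon,\tau+\varepsilon]$. It is of class $W^{n,\infty}$ with values in the domain of any power of $L$, and it vanishes for $t\geq\tau+\varepsilon$. Moreover $R_n\to R$ in $L^1(\tau-\varepsilon,\tau;X)$.

Set $G_n=(\partial_t+L)^nR_n$. Then $G_n=e^{-\delta L/2}Z_n$, where
\[
Z_n=\sum_{j=0}^n\binom nj L^{n-j}e^{-\delta L/2}\big(\rho_n^{(j)}*R_0\big).
\]
For $1\leq i\leq n$ we have $\|L^ie^{-\delta L/2}\|\leq(2i/(e\delta))^i\leq(n/\varepsilon)^i$. Therefore
\[
\|Z_n(t)\|\leq(2n/\varepsilon)^n\|R_0\|_{L^\infty}.
\]
On $O$ we have $G_n=\rho_n*(\partial_t-\Delta)^nR$, so \eqref{anal} gives $\|G_n(t)\|_{L^2(O)}\leq M^{n+1}n^n$. By \eqref{interp} with $s=\delta/2$, there is a constant $C$ independent of $n$ such that
\[
\|G_n(t)\|\leq Cn^n(2M/\varepsilon)^{n/2}\quad\text{for almost every }t\in(\tau-\varepsilon,\tau+\varepsilon).
\]

Now consider $\phi_n(t)=e^{-(\tau+\varepsilon-t)L}R_n(t)$ on $[\tau-\varepsilon,\tau+\varepsilon]$. For $j\leq n$ one has
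\[
\phi_n^{(j)}(t)=e^{-(\tau+\varepsilon-t)L}(\partial_t+L)^jR_n(t),
\]
and the derivatives of order less than $n$ vanish at $\tau+\varepsilon$. Taylor's formula and the inequality $n^n\leq e^nn!$ give
\[
\|\phi_n(t)\|\leq\frac{(2\varepsilon)^n}{n!}\,Cn^n(2M/\varepsilon)^{n/2}\leq C(8e^2M\varepsilon)^{n/2}.
\]
The right-hand side tends to zero. Hence $e^{-(\tau+\varepsilon-t)L}R(t)=0$ for almost every $t\in(\tau-\varepsilon,\tau)$. The lemma follows from the injectivity of the heat semigroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH-neg}]
Call a time $t\in[0,T]$ \emph{extinct} if, for almost every $c$,
\[
P(c,t)=0\ \text{ when }t-c\in(0,a_c)\setminus J,\qquad P(c,t)|_O=0\ \text{ when }t-c\in J.
\]
The time $T$ is extinct. Let $\tau$ be the infimum of the extinct times. Since each $P(c,\cdot)$ is continuous, $\tau$ is extinct as well. We have to prove that $\tau=0$.

Suppose that $\tau>0$. Set $\delta=\frac12\min(\tau,a_1,a_c-a_2)$, and choose $\eta\in(0,\delta)$ such that $[a_1-\eta,a_2+2\eta]\subset K$. Below, statements about cohorts hold for almost every $c$.

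\smallskip\noindent{\bf Step 1: splitting of the births.} A free trajectory that vanishes at its final time vanishes identically. As $\tau$ is extinct, it follows that
\begin{align}
P(c,t)&=0\quad\text{if }\tau-a_1<c<\tau\text{ and }c^+\leq t\leq\tau,\label{young}\\
P(c,t)&=0\quad\text{if }\tau-a_c<c<\tau-a_2\text{ and }(c+a_2)^+\leq t\leq\tau.\label{old}
\end{align}
By \eqref{young}, $b(t)=P(t,t)=0$ for almost every $t\in(\tau-\eta,\tau)$. Put $I=(\tau-a_2-\eta,\tau-a_1)$. For $t\in(\tau-\eta,\tau)$ and $j\geq0$ define
\begin{align*}
S_j(t)&=\int_I\kappa^{(j)}(t-c)P(c,t)\d c,\\
R_1(t)&=\int_{t-a_1}^{\tau-a_1}(k-\kappa)(t-c)P(c,t)\d c,\qquad
R_2(t)=\int_{t-a_c}^{\tau-a_c}k(t-c)P(c,t)\d c.
\end{align*}
By \eqref{young} and \eqref{old}, only the cohorts in $I$ and in $(t-a_c,\tau-a_c)$ contribute to \eqref{birth}. For $c\in I$ we have $k(t-c)=\kappa(t-c)$ if $t-c\in J$, and $P(c,t)=0$ if $t-c>a_2$. With $R=R_1+R_2$, we therefore obtain
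\begin{equation}\label{split}
S_0(t)+R(t)=b(t)=0\quad\text{for almost every }t\in(\tau-\eta,\tau).
\end{equation}

\smallskip\noindent{\bf Step 2: both terms vanish near $\tau$.} Let $t\in(\tau-\eta,\tau)$, so that $t-\delta>0$. On $[t-\delta,t]$, the cohorts occurring in $R_1(t)$ have ages in $(0,a_1)$, and those occurring in $R_2(t)$ have ages in $(a_2,a_c)$. All of them are free there, so $P(c,t)=e^{-\delta L}P(c,t-\delta)$. By \eqref{bound}, $R=e^{-\delta L}R_0$ with $R_0$ bounded. We extend $R_0$, $R$ and the $S_j$ by zero to $[\tau,\tau+\eta)$.

For $c\in I$ we have $P(c,\tau)|_O=0$, and the control does not act in $O$. So $P(c,\cdot)|_O$, extended by zero for $t>\tau$, solves the heat equation in the sense of distributions on $(\tau-\eta,\tau+\eta)\times O$. For these $t$ and $c$ one has $t-c\in K$. It follows that $(\partial_t-\Delta)S_j=S_{j+1}$ on this cylinder, and \eqref{split} gives
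\[
(\partial_t-\Delta)^jR=-S_j\quad\text{on }(\tau-\eta,\tau+\eta)\times O.
\]
The analyticity of $\kappa$ near $K$ and \eqref{bound} now imply \eqref{anal}. By Lemma \ref{LE-qa} there is $\varepsilon\in(0,\eta)$ such that $R=0$ almost everywhere on $(\tau-\varepsilon,\tau)$. Since the $S_j$ are continuous there,
\begin{equation}\label{moments}
S_j(t)|_O=0,\quad\forall t\in(\tau-\varepsilon,\tau),\;\forall j\geq0.
\end{equation}

\smallskip\noindent{\bf Step 3: the cohorts in $I$.} Fix $t\in(\tau-\varepsilon,\tau)$ and $\varphi\in L^2(O)$. By \eqref{moments}, the function
\[
a\mapsto\one_I(t-a)\int_OP(t-a,t)\varphi\d x
\]
is orthogonal in $L^2(K)$ to every $\kappa^{(j)}$. Since $\kappa$ is cyclic, it is zero. Letting $\varphi$ run through a countable dense set, we get
\begin{equation}\label{mid}
P(c,t)|_O=0\quad\text{for }c\in I.
\end{equation}
If $t-a_1<c<\tau-a_1$, then $P(c,t)$ lies in the range of $e^{-\delta L}$. Hence \eqref{interp} and \eqref{mid} yield
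\begin{equation}\label{entry}
P(c,t)=0\quad\text{for }t-a_1<c<\tau-a_1.
\end{equation}
Thus $R_1=0$ on $(\tau-\varepsilon,\tau)$, and so $R_2=0$ almost everywhere on that interval.

\smallskip\noindent{\bf Step 4: the oldest fertile cohorts.} For $0<\sigma<\varepsilon$ set $z(\sigma)=P(\tau-a_c-\sigma,\tau-\varepsilon)$. These cohorts are free after time $\tau-\varepsilon$. So, for $0<s<\varepsilon$,
\[
R_2(\tau-s)=e^{-(\varepsilon-s)L}\int_0^sk\big(a_c-(s-\sigma)\big)z(\sigma)\d\sigma.
\]
The integral therefore vanishes for almost every $s\in(0,\varepsilon)$. By the definition of $a_c$, the support of $k(a_c-\cdot)$ has minimum $0$. Titchmarsh's theorem, applied to each coordinate of $z$ in an orthonormal basis of $X$, gives $z=0$. Hence
\begin{equation}\label{exit}
P(c,t)=0\quad\text{for }t\in(\tau-\varepsilon,\tau)\text{ and }t-a_c<c<\tau-a_c.
\end{equation}

Now let $t\in(\tau-\varepsilon,\tau)$. The ages in $(0,a_1)$ are covered by \eqref{young} and \eqref{entry}, those in $J$ by \eqref{mid}, and those in $(a_2,a_c)$ by \eqref{old} and \eqref{exit}. So $t$ is extinct, contrary to the definition of $\tau$.
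\end{proof}

\section{Applications}

We first check Assumption \ref{ASS-an} for some classical vital rates.

\begin{lemma}\label{LE-cyclic}
Let $\kappa\not\equiv0$ be real analytic on $(0,\infty)$, with $\int_1^\infty|\kappa(a)|e^{\lambda a}\d a<\infty$ for all $\lambda>0$. Then $\kappa$ is cyclic on each compact interval $K\subset(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha=\min K$. Suppose that $g\in L^2(K)\setminus\{0\}$ is orthogonal to all the $\kappa^{(j)}$. The function $s\mapsto\int_Kg(a)\kappa(a+s)\d a$ is analytic on $(-\alpha,\infty)$ and flat at $0$, so it vanishes. With $\kappa_0=\kappa\one_{(\alpha,\infty)}$, it follows that $g(-\,\cdot)*\kappa_0$ has compact support.

The Fourier transform of $\kappa_0$ is entire and bounded on $\R$. By the above it is a quotient of two entire functions of exponential type. It is therefore itself of exponential type, by Lindel\"of's theorem \cite{Levin}. The Paley--Wiener theorem shows that $\kappa_0$ has compact support. This is impossible for a non-zero analytic function.
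\end{proof}

The lemma applies when, on $J$, the mortality follows the Gompertz--Makeham law $\mu(a)=\mu_0+\mu_1e^{\mu_2a}$ with $\mu_1,\mu_2>0$, and $\beta$ is a non-zero polynomial, a Gaussian or a gamma density. It also applies to constant mortality with Gaussian fertility.

Next we prove formula \eqref{table}. Fix $0<a_b<a_c<A$, an order $r\in\{1,2,\dots,\infty\}$, and a mortality rate such that $\pi\in C^r([a_b,a_c])$. Let $\mathcal F$ be the set of positive functions in $C^r([a_b,a_c])$, extended by zero. It is a Baire space for the $C^r$ topology. Let $\mathcal F_0$ consist of those $\beta\in\mathcal F$ for which $\beta\pi$ agrees on $[a_b,a_c]$ with a function that is cyclic on an interval containing $[a_b,a_c]$ in its interior.

\begin{theorem}\label{TH-generic}
There is a residual set $\mathcal G\subset\mathcal F$, containing $\mathcal F_0$, with the following property. For each $\beta\in\mathcal G$, formula \eqref{table} holds for every interval $J\subset(0,A)$ and for every $\omega$ and $\Gamma$, not both empty, such that $\Omega\setminus\overline\omega\neq\emptyset$.
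\end{theorem}

\begin{proof}
For any $\beta\in\mathcal F$, the derivative $k'$ is a finite measure with atoms at $a_b$ and $a_c$. So Theorem \ref{TH-pos} gives the first two lines of \eqref{table} and the upper bound in the third.

If $a_1\geq a_c$, the control has no effect on the births. For $u_0=\pi$ they are given by the scalar function $z$ with $z=\one_{(-A,0)}$ on $(-\infty,0)$ and $z=k*z$ on $(0,\infty)$. By Titchmarsh's theorem $z$ cannot have compact support, so $\Tm=\infty$. It remains to prove the lower bounds for $J\subset(a_b,a_c)$.

\smallskip\noindent{\bf The case $\beta\in\mathcal F_0$.} If $a_2<a_c$, Theorem \ref{TH-neg} applies. Let $a_2=a_c$, and suppose that $u_0=\pi$ is steered to zero in a time $T<a_1+A-a_c$. After increasing $T$ we may assume that $t_0=T-(A-a_c)$ lies in $(0,a_1)$.

The cohorts $c>t_0-a_c$ are alive at time $T$ and are free beyond the age $a_c$. So they vanish beyond that age. Discard the other cohorts and take $t_0$ as the initial time. The resulting function also solves \eqref{sys} with $\beta$ replaced by $\beta+\one_{(a_c,a')}$, where $a_c<a'<A$. Theorem \ref{TH-neg} applies to this fertility rate and gives $u(t_0)=0$ on $(0,a_1)\times\Omega$. But $P(c,t_0)=1$ for $t_0-a_1<c<0$, a contradiction.

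\smallskip\noindent{\bf The generic case.} By Lemma \ref{LE-cyclic}, $\mathcal F_0$ contains every function $q(a)e^{-a^2}/\pi(a)$ with $q$ a polynomial that is positive on $[a_b,a_c]$. So $\mathcal F_0$ is dense in $\mathcal F$.

Fix $(J,T,\omega,\Gamma)$ with $J\subset(a_b,a_c)$, with $\Omega\setminus\overline\omega\neq\emptyset$, and with $T$ smaller than the value in \eqref{table}. Write $u(T)=\Lambda_\beta u_0+\Phi_\beta v$. The Neumann series for \eqref{birth} shows that $\Lambda_\beta$ and $\Phi_\beta$ depend continuously on $\beta$ in operator norm. By Douglas's lemma \cite{Douglas}, null controllability in time $T$ means that for some integer $n$,
\[
\|\Lambda_\beta^*\varphi\|\leq n\|\Phi_\beta^*\varphi\|,\quad\forall\varphi\in L^2(0,A;X).
\]
For each $n$ this condition defines a closed subset of $\mathcal F$ that misses $\mathcal F_0$, hence a nowhere dense set.

We use only the following countable family of data. The endpoints of $J$ lie in $\mathbb Q\cup\{a_b,a_c\}$, the time $T$ is rational, $\Gamma=\partial\Omega$, and $\omega$ is the complement in $\Omega$ of a closed ball contained in $\Omega$ with rational centre and radius. Let $\mathcal G$ be the complement of all the corresponding nowhere dense sets. Any other choice of $(J,T,\omega,\Gamma)$ as above can be enlarged to one in this family, with the time still below the value in \eqref{table}. Since null controllability is preserved under such an enlargement, the lower bounds hold for all $\beta\in\mathcal G$.
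\end{proof}

We end by showing that neither the cyclicity nor the condition $O\neq\emptyset$ can be omitted from Assumption \ref{ASS-an}.

\begin{proposition}\label{PROP-exc}
Let $k$ have bounded variation and let $0<a_1<a_2<a_c$. Then $\Tm<\infty$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $\omega=\Omega$ and $k\not\equiv0$ on $J$;
\item[{\rm(ii)}] $k(a)=\gamma e^{\sigma a}$ on $(a_1,a_c)$, with $\gamma>0$ and $\sigma\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y$ solve \eqref{trunc}, with $\chi=0$ on $(-\infty,A]$ and $\chi=1$ on $[A+1,\infty)$. Then $F=\chi\,(k*y)$ belongs to $H^1(\R;X)$ and is supported in $[A,2A+1]$. We construct trajectories $Q(c,\cdot)$, controlled only at ages in $J$ and equal to zero at time $c^+$, such that $\mathcal B[Q](t)=-e^{-tL}F(t)$. They vanish for $c$ beyond a bound independent of $u_0$. Then $P(c,t)=e^{-tL}y(c)+Q(c,t)$ solves \eqref{sys}, and $u$ vanishes after a fixed finite time.

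In case (i), choose $\psi\in C_c^\infty(J)$ with $\int k\psi=1$, and take $Q(c,t)=-\psi(t-c)e^{-tL}F(t)$. Its distributed control $(\partial_t+L)Q$ is square integrable.

In case (ii), let $0<2\ell<a_2-a_1$. Write $F$ as a finite sum of functions $F_i\in H^1(\R;X)$ supported in intervals $[t_i,t_i+\ell]$ with $t_i\geq A-\ell$. Set
\[
\alpha_i=t_i+\ell-(a_c-a_1)>0,\qquad g_i(c)=\gamma^{-1}e^{-\sigma a_c}(F_i'-\sigma F_i)(c+a_c).
\]
At time $\alpha_i$ the cohorts in $\supp g_i$ have ages in $[a_1,a_1+\ell]$. So, for $t\geq\alpha_i$,
\[
(k*g_i)(t)=\int_t^\infty e^{\sigma(t-s)}(F_i'-\sigma F_i)(s)\d s=-F_i(t).
\]
Define
\[
Q_i(c,t)=\one_{\{t\geq\alpha_i\}}\big(e^{-tL}-N_\ell(t-\alpha_i)e^{-\alpha_iL}\big)g_i(c).
\]
These trajectories are controlled only at ages in $(a_1,a_1+2\ell)$. Since $\alpha_i+\ell\leq t_i$, we get $\mathcal B[Q_i](t)=-e^{-tL}F_i(t)$ for all $t\geq0$. We take $Q=\sum_iQ_i$.
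\end{proof}

\begin{remark}
By {\rm(i)}, the obstruction in Theorem \ref{TH-neg} is due to the localization in space, and it cannot be seen in the model without diffusion. It is also sensitive to the vital rates. Take constant fertility on $[a_b,a_c]$, with $0<a_b\leq a_1<a_2<a_c$ and $\omega$ not dense in $\Omega$. The system is then null controllable for constant adult mortality, and it is not for Gompertz mortality. We do not classify all the mean-periodic maternity functions, and we do not decide controllability at the exact time $T=\Tm$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA01} B. Ainseba and S. Ani\c{t}a, Local exact controllability of the age-dependent population dynamics with diffusion, \textit{Abstr. Appl. Anal.}, \textbf{6} (2001), 357--368.

\bibitem{AA04} B. Ainseba and S. Ani\c{t}a, Internal exact controllability of the linear population dynamics with diffusion, \textit{Electron. J. Differential Equations}, \textbf{2004} (2004), no. 112, 1--11.

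\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability inequalities and measurable sets, \textit{J. Eur. Math. Soc.}, \textbf{16} (2014), 2433--2475.

\bibitem{BM} N. Burq and I. Moyano, Propagation of smallness and control for heat equations, \textit{J. Eur. Math. Soc.}, \textbf{25} (2023), 1349--1377.

\bibitem{Douglas} R. G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, \textit{Proc. Amer. Math. Soc.}, \textbf{17} (1966), 413--415.

\bibitem{DMT} A. Ducrot, P. Magal and A. Thorel, An integrated semigroup approach for age structured equations with diffusion and non-homogeneous boundary conditions, \textit{NoDEA Nonlinear Differential Equations Appl.}, \textbf{28} (2021).

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \textit{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

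\bibitem{HT} N. Hegoburu and M. Tucsnak, Null controllability of the Lotka--McKendrick system with spatial diffusion, \textit{Math. Control Relat. Fields}, \textbf{8} (2018), 707--720.

\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.

\bibitem{Levin} B. Ya. Levin, \textit{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{Maity} D. Maity, On the null controllability of the Lotka--McKendrick system, \textit{Math. Control Relat. Fields}, \textbf{9} (2019), 719--728.

\bibitem{MTZ1} D. Maity, M. Tucsnak and E. Zuazua, Controllability and positivity constraints in population dynamics with age structuring and diffusion, \textit{J. Math. Pures Appl.}, \textbf{129} (2019), 153--179.

\bibitem{MTZ2} D. Maity, M. Tucsnak and E. Zuazua, Controllability of a class of infinite dimensional systems with age structure, \textit{Control Cybernet.}, \textbf{48} (2019), 231--260.

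\bibitem{Olive} G. Olive, Compactness--uniqueness method for null controllability, preprint, arXiv:2611.14790 (2026).

\bibitem{Seidman} T. I. Seidman, Time-invariance of the reachable set for linear control problems, \textit{J. Math. Anal. Appl.}, \textbf{72} (1979), 17--20.

\bibitem{SB} Y. Simpor\'e and U. Biccari, Controllability and positivity constraints in population dynamics with age, size structuring and diffusion, preprint, arXiv:2209.04018 (2022).

\bibitem{Traore} O. Traor\'e, Null controllability of a nonlinear population dynamics problem, \textit{Int. J. Math. Math. Sci.}, \textbf{2006} (2006), Art. ID 49279.

\end{thebibliography}

\end{document}
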